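\documentclass[reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{quest}{Question}
\newtheorem{Step}{Step}[section]
\DeclareMathOperator{\osc}{osc}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\nn}{\mathbf n}
\begin{document}

\title{When is the Moser-Trudinger extremal unique?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On every bounded convex planar domain, we prove that the Moser-Trudinger inequality at level $\alpha\in(0,4\pi]$ has exactly one positive extremal, except possibly for finitely many values of $\alpha$. At every level, the extremals are finite in number and have all the symmetries of the domain. If the domain has at least four axes of symmetry, as the square does, we prove that the critical level $\alpha=4\pi$ is not exceptional and that its extremal is nondegenerate.
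\end{abstract}

\maketitle

\section{Introduction}
Let $\Omega\subset\mathbb R^2$ be a bounded domain and write $H^1_0=H^1_0(\Omega)$. By Moser's theorem \cite{Mo},
\begin{equation}\tag{$I_\alpha(\Omega)$}
C_\alpha(\Omega):=\sup_{u\in H^1_0:\ \|\nabla u\|_2^2\le\alpha}\int_\Omega e^{u^2}dx
\end{equation}
is finite exactly when $\alpha\le4\pi$. The supremum is attained in this whole range. At $\alpha=4\pi$ this is due to Carleson and Chang \cite{CC} for the unit disk $\mathbb D$, to Struwe \cite{St} for nearby domains and to Flucher \cite{Fl} in general. Thizy \cite{Th} showed how delicate this is, by finding a sharp condition under which existence survives a perturbation of the integrand (see also \cite{ManMar}). Up to sign, an extremal is positive, satisfies $\|\nabla u\|_2^2=\alpha$ and solves
\begin{equation}\label{EL}
-\Delta u=\lambda f(u)\ \text{ in }\Omega,\qquad u\in H^1_0,\qquad f(u):=ue^{u^2},
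\end{equation}
for some multiplier $\lambda>0$. Existence being understood, one would like to count.

\begin{quest}
For which $\Omega$ and $\alpha$ does $(I_\alpha(\Omega))$ have only one positive extremal?
\end{quest}

For balls, uniqueness was conjectured by Adimurthi, Karthik and Giacomoni \cite{AKG}. Li and Sun \cite{LS} recently proved it for $(I_{4\pi}(\mathbb D))$ with computer assistance, and Guo \cite{Gu} treated balls of dimension $n\ge3$. Both proofs rest on a reduction to an ODE, and we know of no such result for a planar domain like the square.

When $e^{u^2}$ is replaced by a power, Lin \cite{Li} proved uniqueness of the extremal on convex planar domains (see \cite{BF} for nonsmooth ones), and uniqueness of all positive solutions is now known \cite{BCDT,CLPZZ}. For a power, however, homogeneity determines the multiplier. In \eqref{EL} there is no homogeneity, and two extremals need not solve the same equation. Our first result is the following.

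\begin{thm}[Convex domains]\label{T1}
Let $\Omega\subset\mathbb R^2$ be bounded and convex.
\begin{enumerate}
\item For all but finitely many $\alpha\in(0,4\pi]$, $(I_\alpha(\Omega))$ has exactly one positive extremal.
\item For every $\alpha\in(0,4\pi]$, the positive extremals are finite in number, have distinct multipliers and are invariant under all isometries of $\Omega$.
\end{enumerate}
\end{thm}

Given a solution of \eqref{EL}, we set
$$\mathcal L=-\Delta-\lambda f'(u),\qquad Q(\varphi)=\frac1{4\pi}\int_\Omega\big(|\nabla\varphi|^2-\lambda f'(u)\varphi^2\big)dx,$$
and $T_u=\{\varphi\in H^1_0:\int_\Omega f(u)\varphi\,dx=0\}$. At an extremal, $Q\ge0$ on $T_u$.

\begin{thm}[The critical level]\label{T2}
Let $\Omega\subset\mathbb R^2$ be bounded and convex, with at least four axes of symmetry. Then $(I_{4\pi}(\Omega))$ has exactly one positive extremal $u$, and $Q$ is coercive on $T_u$.
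\end{thm}

This covers every regular polygon with at least four sides. As in \cite{LS} for the disk, a stability estimate follows.

\begin{cor}\label{Stab}
In the setting of Theorem \ref{T2}, there is $c>0$ such that
$$C_{4\pi}(\Omega)-\int_\Omega e^{v^2}dx\ge c\min_\pm\|\nabla(v\mp u)\|_2^2\quad\text{for all $v\in H^1_0$ with }\|\nabla v\|_2^2\le4\pi.$$
\end{cor}

Symmetry alone does not give uniqueness. Place unit disks at the vertices of a large square and join them by thin tubes along its sides. An invariant function has at most a quarter of its energy near any point of this domain. As the tubes shrink, the supremum of $\int(e^{u^2}-1)$ over invariant functions therefore tends to $4(C_\pi(\mathbb D)-\pi)<C_{4\pi}(\mathbb D)-\pi$, and no extremal is invariant.

We expect that a convex domain has no exceptional level at all, but we do not prove this. In particular, the level $4\pi$ remains open for triangles and for general rectangles and ellipses.

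Section \ref{S2} derives the results from Propositions \ref{P1} and \ref{P2}, which are proved in Sections \ref{S3} and \ref{S4}. Appendix \ref{App} contains the estimates on radial solutions that we need. From \cite{LS} we use only the bound $C_{4\pi}(\mathbb D)>4.4\pi$.

\section{Proof of the main results}\label{S2}
From now on $\Omega$ is bounded and convex. Solutions of \eqref{EL} then belong to $H^2(\Omega)\subset C(\bar\Omega)$ (see \cite{Gr}). Positive ones satisfy $\lambda<\lambda_1$, the first Dirichlet eigenvalue.

\begin{prop}\label{P1}
Let $\alpha\in(0,4\pi]$. Two positive extremals for $(I_\alpha(\Omega))$ with the same multiplier coincide. At a positive extremal, $\mathcal L$ is injective on $H^1_0$.
\end{prop}

\begin{lem}\label{Comp}
Let $\alpha_n\to\alpha$ in $(0,4\pi]$ and let $u_n$ be positive extremals for $(I_{\alpha_n}(\Omega))$. A subsequence converges in $H^1_0\cap C(\bar\Omega)$, together with the multipliers, to a positive extremal for $(I_\alpha(\Omega))$.
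\end{lem}

\begin{proof}
Rescaling a test function gives $\liminf C_{\alpha_n}(\Omega)\ge C_\alpha(\Omega)$. A weak limit $u$ is thus nonzero. This is clear if $\alpha<4\pi$. If $\alpha=4\pi$, it holds because $C_{4\pi}(\Omega)$ exceeds the level reached by concentrating sequences \cite{CC,Fl}. Hence $\limsup\|\nabla(u_n-u)\|_2^2<4\pi$, and $e^{u_n^2}$ is bounded in some $L^q$, $q>1$. Elliptic estimates conclude the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Isometries preserve multipliers, so the last two claims of (2) follow from Proposition \ref{P1}. By the analytic implicit function theorem, the solutions of \eqref{EL} near a positive extremal form an analytic branch $l\mapsto u_l$, where $l$ is the multiplier. The functions $E(l)=\|\nabla u_l\|_2^2$ and $C(l)=\int e^{u_l^2}$ satisfy
\begin{equation}\label{dE}
dE=l\,dC.
\end{equation}

Fix $\alpha$. If a positive extremal is not isolated, then $E$ and $C$ are constant on its branch, which therefore consists of non-isolated extremals. The set of such extremals is compact by Lemma \ref{Comp}, yet the multiplier has no maximum on it. So it is empty, and (2) is proved. We also see that $E$ is never constant on a branch.

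As $\alpha\to0$, positive extremals tend uniformly to $0$ and their multipliers tend to $\lambda_1$. They lie on the branch bifurcating from this simple eigenvalue, along which the energy is at first strictly increasing. This gives uniqueness for small $\alpha$.

If (1) fails, there are thus distinct $\alpha_n\to\alpha>0$ and pairs of positive extremals with multipliers $l_n\ne\tilde l_n$. By Lemma \ref{Comp}, we may assume that they converge along two analytic branches, possibly equal. Near the limit, the set $\{E(l)=\tilde E(\tilde l)\}$ is a finite union of analytically parametrized arcs. One arc contains infinitely many $(l_n,\tilde l_n)$. On it $C(l)=\tilde C(\tilde l)$ by analyticity, and $E$ is not constant. By \eqref{dE}, $l=\tilde l$ on this arc, a contradiction.
\end{proof}

Assume now that $\Omega$ is invariant under the dihedral group $D_k$ centered at $0$, with $k\ge4$. After a dilation, the Riemann map $\Phi:\mathbb D\to\Omega$ with $\Phi(0)=0$ has $\Phi'(0)=1$. We call such a domain \emph{normalized}. We identify $u$ with $u\circ\Phi$ and write
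$$z=e^{-t/2+i\vartheta},\qquad\sigma=e^{-2t}=|z|^4,\qquad W=|\Phi'|^2.$$
The mean and the normalized $L^2$ norm in $\vartheta$ are denoted by $\av\cdot$ and $\|\cdot\|$. Convexity and the Herglotz formula give a probability measure $\varkappa$ on the circle such that
\begin{equation}\label{Her}
\frac{z\Phi''}{\Phi'}=\int\frac{2z^k}{\zeta-z^k}\,d\varkappa(\zeta).
\end{equation}
So $2\log\Phi'$ takes values in the convex set $-\log(1-\mathbb D)$. By Schwarz's lemma, $W=|1-\omega|^{-1}$ with $\omega$ holomorphic and $|\omega|\le\sigma$. The mean of $|1-\omega|^{-1}$ over the circle $\{|\omega|=\sigma\}$ lies between $1+\sigma^2/4$ and $(1-\sigma^2)^{-1/4}$, as its power series shows. Littlewood's subordination principle, applied to the subharmonic functions $|1-\omega|^{-1}$ and $(|1-\omega|^{-1}-1)^2$, then yields
\begin{equation}\label{W}
\begin{gathered}
\frac1{1+\sigma}\le W\le\frac1{1-\sigma},\qquad\av{\log W}=0,\\
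1\le\av W\le W_*:=(1-\sigma^2)^{-1/4},\qquad\|W-\av W\|\le\frac1{\sqrt8\,\sinh2t}.
\end{gathered}
\end{equation}
In particular $|\Omega|/\pi\le\pi/\sqrt8<10/9$. In the same way, $W\in L^{3/2}(\mathbb D)$.

\begin{prop}\label{P2}
Let $\Omega$ be normalized and let $u>0$ solve \eqref{EL}, with $\|\nabla u\|_2^2\le4\pi$ and $\lambda\le1/2$. Then
\begin{equation}\label{Up}
u^2\le\min(0.77t^2,\,t+0.03),
\end{equation}
and the only $D_k$-invariant $\varphi\in T_u$ with $\mathcal L\varphi\in\mathbb Rf(u)$ is $\varphi=0$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{T2}]
Set $J(u)=\frac1\pi\int_\Omega(e^{u^2}-1)$. Consider a positive solution of energy $4\pi$ on a normalized domain. Symmetrization gives $|\{u^2>y\}|\le|\Omega|e^{-y}$. The function $\Psi(y)=4(e^y-1)-ye^y$ increases up to $y=3$ and then decreases. Hence $\int_\Omega\Psi(u^2)\le|\Omega|\int_0^\infty\Psi(\min(y,3))e^{-y}dy=\frac92|\Omega|$, so that
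\begin{equation}\label{lam}
\frac4\lambda=\frac1\pi\int_\Omega u^2e^{u^2}dx\ge4J(u)-5.
\end{equation}
Thus $J(u)\ge3.25$ implies $\lambda\le1/2$.

Let $u_1$ be a positive extremal. Transplanting the radial extremal of the disk and using $\av W\ge1$, we get $J(u_1)>3.4$ from \cite[Theorem C]{LS}. The domains $\Omega_r=\Phi(r\mathbb D)/r$, with $\Omega_0=\mathbb D$, are normalized. Their weights $W_r(z)=W(rz)$ depend continuously on $r\in[0,1]$ in $L^{3/2}$, and smoothly for $r<1$.

As long as $J\ge3.25$, Proposition \ref{P2} and the implicit function theorem continue $u_1$ uniquely to invariant solutions $u_r$ on $\Omega_r$ of energy $4\pi$. They stay positive, because they remain first eigenfunctions of $-\Delta-\lambda e^{u_r^2}$. As the energy is fixed,
$$\frac d{dr}J(u_r)=\int_0^\infty\av{(e^{u_r^2}-1)\partial_rW_r}e^{-t}dt.$$
By \eqref{Her} and \eqref{W}, $\partial_rW_r\le\partial_r(1-r^4\sigma)^{-1}$. With \eqref{Up}, this gives
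$$J(u_1)-J(u_r)\le\int_0^\infty\frac{e^{\min(0.77t^2,\,t+0.03)}-1}{e^{2t}-1}\,e^{-t}dt<0.12.$$
So $J(u_r)>3.28$. Along a weakly null sequence we would have $\limsup J\le10e/9<3.1$, by symmetrization and \cite{CC}. The branch is thus precompact, as in Lemma \ref{Comp}, and it reaches $r=0$.

Distinct branches cannot meet, and the disk carries only one positive solution of energy $4\pi$ (Corollary \ref{Disk}). Hence $u_1$ is unique.

Finally, let $\varphi\in T_{u_1}$ satisfy $Q(\varphi)=0$. Then $\mathcal L\varphi\in\mathbb Rf(u_1)$. Since $\mathcal L$ is injective, $\varphi$ is invariant, and $\varphi=0$ by Proposition \ref{P2}. Coercivity follows, since the potential term of $Q$ is compact.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Stab}]
Near $\pm u$, the estimate follows from Taylor's formula, coercivity and $\lambda>0$. Elsewhere the deficit is bounded below, since maximizing sequences are precompact in $H^1_0$ by the argument of Lemma \ref{Comp}.
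\end{proof}

\section{Nodal analysis in convex domains}\label{S3}
Let $\nn$ be the outer normal and assume $0\in\Omega$. If $X(x)=cx+e$, with $c\in\mathbb R$ and $e\in\mathbb R^2$, Rellich's identity for $u,\varphi\in H^2\cap H^1_0$ reads
\begin{equation}\label{Rel}
\int_{\partial\Omega}(X\cdot\nn)\,\partial_\nn u\,\partial_\nn\varphi=\int_\Omega\big(\Delta u\,X\cdot\nabla\varphi+\Delta\varphi\,X\cdot\nabla u\big).
\end{equation}
For a solution of \eqref{EL} it gives
\begin{equation}\label{Poh}
\int_{\partial\Omega}(X\cdot\nn)(\partial_\nn u)^2=2c\lambda\int_\Omega(e^{u^2}-1).
\end{equation}
The next lemma is the boundary argument of Lin \cite{Li}; compare \cite{BF} for nonsmooth boundaries.

\begin{lem}\label{Lin}
Let $\psi\in H^1_0\setminus\{0\}$ solve $-\Delta\psi=V\psi$ with $V$ bounded. Assume that each of $\{\psi>0\}$ and $\{\psi<0\}$ is connected or empty. If $q\in L^2(\partial\Omega)$ is positive a.e., there is $X$ as above with $\int_{\partial\Omega}(X\cdot\nn)q\,\partial_\nn\psi\ne0$.
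\end{lem}

\begin{proof}
Since $\nabla\psi\in H^1$, its trace is its limit along almost every ray from $0$. So almost every boundary point with $\pm\partial_\nn\psi>0$ is the end of a segment in $\{\mp\psi>0\}$. Two points of one kind cannot separate two points of the other, since we would get disjoint paths in $\Omega$ with alternating ends. Hence $\partial_\nn\psi\ge0$ a.e.\ on some arc, possibly degenerate, and $\partial_\nn\psi\le0$ a.e.\ off it.

The map $x\mapsto\nn/(x\cdot\nn)$ runs once, weakly monotonically, around the boundary of the polar body of $\Omega$. A chord or a supporting line of this body provides a nonzero affine function $c+e\cdot\nn/(x\cdot\nn)$ with the same weak signs as $\partial_\nn\psi$. Thus $(X\cdot\nn)\partial_\nn\psi\ge0$ a.e.

The function $X\cdot\nn$ is not a.e.\ zero and is continuous away from the corners. If the integral vanished, $\psi$ would have zero Cauchy data on an open arc. Its extension by zero across this arc would contradict unique continuation.
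\end{proof}

\begin{proof}[Proof of Proposition \ref{P1}]
At an extremal, $Q\ge0$ on a hyperplane, so $Q$ is not negative definite on any plane. Let $u_0\ne u_1$ be positive extremals with the same $\alpha$ and $\lambda$. Then $\psi=u_0-u_1$ solves $-\Delta\psi=V\psi$, where $V=\lambda(f(u_0)-f(u_1))/\psi$.

On a component $D$ of $\{\psi>0\}$, strict convexity of $f$ gives $V<\lambda f'(u_0)$. The form $Q$ of $u_0$ is therefore negative at $\psi\mathbf 1_D$, and there is at most one such component. Using $u_1$, the same holds for $\{\psi<0\}$. Since $\int e^{u_0^2}=\int e^{u_1^2}$, \eqref{Poh} gives
$$\int_{\partial\Omega}(X\cdot\nn)\,\partial_\nn(u_0+u_1)\,\partial_\nn\psi=0\quad\text{for all }X.$$
Almost every boundary point has an interior tangent disk, so $\partial_\nn(u_0+u_1)<0$ a.e.\ by Hopf's lemma. This contradicts Lemma \ref{Lin}.

Next, let $\mathcal L\varphi=0$, $\varphi\ne0$, at a positive extremal $u$. Choose $c$ with $\varphi+cu\in T_u$. Then $0\le Q(\varphi+cu)=c^2Q(u)$ and $Q(u)<0$, so $\varphi\in T_u$. By \eqref{Rel}, $\int_{\partial\Omega}(X\cdot\nn)\partial_\nn u\,\partial_\nn\varphi=0$ for all $X$. But $\varphi$ is a second eigenfunction of $\mathcal L$, so it has two nodal domains by Courant's theorem. Again this contradicts Lemma \ref{Lin}.
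\end{proof}

We also need a version of the theorem of Holzmann and Kielh\"ofer \cite{HK} on global branches.

\begin{lem}\label{Curve}
On a normalized domain, every positive solution of \eqref{EL} is $D_k$-invariant. It is joined to solutions with arbitrarily small maximum by a path of positive solutions $(\lambda,u)$, continuous in $\mathbb R\times C(\bar\Omega)$.
\end{lem}

\begin{proof}
By moving planes \cite{BN}, $u$ is invariant and $\partial_eu<0$ in $\Omega\cap\{x\cdot e>0\}$ whenever $e$ is normal to an axis. So $\max u=u(0)$, $x\cdot\nabla u\le0$, and $Q\ge0$ on functions supported in such a half of $\Omega$. Positive solutions with $u(0)$ in a compact subset of $(0,\infty)$ form a compact set, and positivity is an open condition, as in Section \ref{S2}. It suffices to show that $u(0)$ is a local parameter for invariant solutions.

Suppose then that $\varphi\in H^1_0$ is invariant, $\mathcal L\varphi=2c\lambda f(u)$ with $c\ge0$, and $\varphi(0)=0$. The invariant function $\psi=\varphi-c\,x\cdot\nabla u$ satisfies $\mathcal L\psi=0$, $\psi(0)=0$ and $\psi^-\in H^1_0$. If $\psi=0$, Hopf's lemma gives $c=0$ and $\varphi=0$, as required. Assume $\psi\neq0$.

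Let $D$ be a nodal domain with $\psi\mathbf 1_D\in H^1_0$. It cannot lie in two adjacent sectors. Otherwise $\psi\mathbf 1_D$ would minimize $Q$ in a half of $\Omega$ while vanishing on an open subset of it. So $D$ meets two adjacent half-axes. It is then invariant and contains a loop winding around $0$.

There are a positive and a negative nodal domain $D_\pm$ containing segments that end at $0$. The domain $D_-$ contains a loop as above. This loop encloses $D_+$, so $D_+$ also contains one, which in turn encloses $D_-$. This is absurd.
\end{proof}

\section{Proof of Proposition \ref{P2}}\label{S4}
We first show that $u$ is almost radial in conformal coordinates, and then estimate $Q$. The numerical inequalities below concern explicit elementary functions of one variable.

Put $\mu=\lambda/4$. Equation \eqref{EL} becomes
$$-u_{tt}-\tfrac14u_{\vartheta\vartheta}=\nu:=\mu e^{-t}Wf(u),\qquad t>0.$$
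With $\mathcal E(\varphi)=\int_0^\infty\av{\varphi_t^2+\frac14\varphi_\vartheta^2}dt=\frac1{4\pi}\|\nabla\varphi\|_2^2$ and $V=\mu e^{-t}Wf'(u)$, we have $Q(\varphi)=\mathcal E(\varphi)-\int\av{V\varphi^2}dt$. We set
\begin{gather*}
w=\av u,\qquad p_0=w'(0),\qquad\delta=\osc_\vartheta u,\qquad\rho_w=\mu e^{w^2-t},\\
V_0=(1+2w^2)\rho_w,\qquad\mathcal V=\tfrac12\mu e^{-t}\big(f'(w)+f'(\max\nolimits_\vartheta u)\big).
\end{gather*}
Since $-w''=\av\nu$, the function $w$ is concave and increasing, and $w\le p_0t$. The first two steps hold for all positive solutions.

\begin{Step}\label{St1}
We have $p_0\le0.82$ and $\rho_w\le\bar\rho:=\frac32(3-3e^{-t}+e^{-2t})^{-1}$.
\end{Step}

\begin{proof}
On a sector of $\partial\Omega$, with polar angle $\phi\in(0,\pi/k)$, the angle $\beta$ of the normal is nondecreasing with values in $[0,\pi/k]$. Also $ds/(x\cdot\nn)=\sec^2(\beta-\phi)d\phi$. By convexity, the integral is largest when $\beta$ jumps from $0$ to $\pi/k$. Thus $\int_{\partial\Omega}(x\cdot\nn)^{-1}\le2k\tan(\pi/k)\le8$. Since $e^{u^2}-1\le0.639f(u)$, Cauchy-Schwarz and \eqref{Poh} give $(4\pi p_0)^2\le16\cdot0.639\cdot4\pi p_0$.

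Since $u$ is a positive eigenfunction and $\av{We^{u^2}}\ge e^{w^2}$ by Jensen's inequality, we have $\int\psi'^2\ge\int\rho_w\psi^2$ whenever $\psi(0)=0$. Take $\psi=1-e^{-t}$ and use that $e^t\rho_w$ increases.
\end{proof}

\begin{Step}\label{St2}
We have $\mathcal V\le1.28V_0$ everywhere, and $w^2\rho_w\le0.3$ for $t\ge0.8$.
\end{Step}

\begin{proof}
Let $G$ be the Green operator of $-\partial_t^2+4$ on $(0,\infty)$. On $2\pi/k$-periodic functions $g$, the semigroup $e^{\tau\partial_\vartheta^2/4}$ contracts $\|g-\av g\|$ by $e^{-4\tau}$ and $\osc g$ by $\frac4\pi e^{-4\tau}$. For the latter, compare $g(\vartheta_0+\cdot)-g(\vartheta_0-\cdot)$ with the Dirichlet heat flow of a constant on $(0,\pi/k)$. Writing $u$ as the time integral of the heat flow of $\nu$ and using \eqref{W}, we obtain
$$\delta\le\frac4\pi G\Big[\frac{w\rho_w}{\sinh2t}+\frac{\mathcal V\delta}{1-\sigma}\Big],\qquad\|u-w\|\le G\Big[\frac{w\rho_w}{\sqrt8\sinh2t}+\frac{\mathcal V\|u-w\|}{1-\sigma}\Big].$$

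Let $h=te^{-3t/2}$, so that $-h''+4h=(3/t+7/4)h$. The ratio $\delta/h$ is bounded: near $0$, use the first inequality twice, and at infinity $\delta=O(e^{-2t})$ by symmetry. Put
$$\mathsf A=(1-\sigma)\Big(\frac3t+\frac74\Big),\qquad\mathsf B=\frac{2e^{-t/2}}{1+\sigma}.$$
Considering the suprema of $\delta/h$ and $\|u-w\|/h$, we find for constants $c>0$ and $\theta<1$ that
\begin{equation}\label{Bar}
\begin{aligned}
\rho_w\mathsf B/c+\mathcal V\le\theta\tfrac\pi4\mathsf A\ \text{ on }(0,\infty)\quad&\Longrightarrow\quad\delta\le cp_0h,\\
\rho_w\mathsf B/(\sqrt8c)+\mathcal V\le\theta\mathsf A\ \text{ on }(0,\infty)\quad&\Longrightarrow\quad\|u-w\|\le cp_0h.
\end{aligned}
\end{equation}

Let $T$ equal $2$, $1.7$ and $1.3$ on $(0,\frac32]$, $(\frac32,4]$ and $(4,\infty)$ respectively. On these intervals $\frac\pi4\mathsf A-\frac43\bar\rho\,\mathsf B$ exceeds $2.04$, $1.77$ and $1.37$. Assume for the moment that $\mathcal V\le T$. Then \eqref{Bar} with $c=3/4$ gives $\delta\le0.615h$. It follows that
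$$f'(w+\delta)/f'(w)\le\exp\big((\sqrt2+2w+\delta)\delta\big)\le1.56,$$
and that this ratio is at most $1.06$ for $t\ge4$. In particular $\mathcal V\le1.28V_0$.

Let $t\ge0.8$. If $w\le0.6$, then $w^2\rho_w\le0.3$ by Step \ref{St1}. Otherwise, on $[t,\infty)$, the function $\log(Wf(u)/f(w))$ has oscillation at most $0.96$ and mean in $[-0.014,0.006]$. The inequalities of Jensen and Hoeffding give $0.98\le\av\nu/(w\rho_w)\le1.13$ there. Hence
$$\rho_w(t)=\int_t^\infty(1-2ww')\rho_w\le\frac{w'}{0.98\,w}-\frac{w'^2}{1.13}\le\frac{0.3}{w^2}.$$
With Step \ref{St1}, $V_0$ is at most $1.51$, $1.24$ and $1.11$ on the three intervals. So $\mathcal V\le T$ implies $\mathcal V\le0.97T$. Small solutions satisfy $\mathcal V\le T$, and by Lemma \ref{Curve} all positive solutions do.
\end{proof}

From now on $\mathcal E(u)\le1$ and $\mu\le1/8$. We introduce the decreasing functions
\begin{gather*}
\eta=\big(0.075\max(1,t)+0.11t^{3/2}\big)e^{-3t/2},\qquad\beta=\frac{0.36}{\sinh2t}+\frac{0.27\eta}{1-\sigma},\\
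\varepsilon_0=0.06W_*\eta^2+\frac{0.1\eta}{\sinh2t},\qquad\varepsilon=W_*-1+\varepsilon_0.
\end{gather*}

\begin{Step}\label{St3}
Estimate \eqref{Up} holds. For $g=f(u)/f(w)$ and for $g=f'(u)/f'(w)$,
\begin{equation}\label{Avg}
g\le1.08,\quad|\av{Wg}-\av W|\le\varepsilon_0,\quad|\av{Wg}-1|\le\varepsilon,\quad\|Wg-\av{Wg}\|\le\beta.
\end{equation}
\end{Step}

\begin{proof}
Now $w^2\le t$, so $\rho_w\le1/8$. By Step \ref{St2},
\begin{equation}\label{V0}
V_0\le\min\big(0.725,(1+2t)/8\big),\qquad\mathcal V\le0.93.
\end{equation}
Then \eqref{Bar} applies with $c=0.064$ and $c=0.016$ respectively. So $\delta\le\delta_*:=0.064p_0h$ and $\|u-w\|\le\delta_*/4$. This gives \eqref{Up} and $\av\nu\le0.137p_0tW_*$. Integrating the last bound, we get
\begin{equation}\label{wlow}
w\ge0.97p_0t\ \text{ on }[0,1.01],\qquad(w/w')(0.95)\le0.993.
\end{equation}

On $[w-\delta_*,w+\delta_*]$, the first derivatives of $\log f$ and $\log f'$ are therefore at most $\eta/\delta_*$. Their second derivatives are at most $6$, and $\delta_*\le\eta/3$. By Taylor's formula and the convexity of $f$ and $f'$,
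$$g\le e^\eta,\qquad\|g-1\|\le0.27\eta,\qquad1\le\av g\le1+0.06\eta^2.$$
Together with \eqref{W}, this proves \eqref{Avg}.
\end{proof}

We collect the numerical facts needed below. For $t\ge0.95$,
\begin{equation}\label{N1}
\varepsilon\le0.0071,\qquad\varepsilon'\le-2.5\varepsilon,\qquad\beta^2\le2.2\varepsilon.
\end{equation}
Let $\varpi(\tau)=\varepsilon(0.95+\tau)(1+\tau)^2e^{0.42\tau}$ and $\chi(\tau)=\min(3,1+0.26\tau+0.13\tau^2)$. With integrals over $(0,\infty)$,
\begin{equation}\label{N2}
\begin{gathered}
\int\varpi\chi\le0.006,\qquad\int\sqrt\tau\,\varpi\chi\le0.006,\qquad\int(1.01+\tau)\varpi\le0.008,\\
\int(2+3\tau)\varpi\chi^2\le0.04,\qquad\int\tau(2+3\tau)\varpi\chi^2\le0.06.
\end{gathered}
\end{equation}
Their values are about $0.0056$, $0.004$, $0.0072$, $0.036$ and $0.051$. Finally, for $v\in(0,1]$ and with $\varepsilon,\varepsilon_0,\beta$ evaluated at $0.92v$,
\begin{equation}\label{N3}
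\begin{gathered}
\varepsilon v^2e^{1-v}\le0.0229,\qquad\int_0^1\beta^2v^3e^{1-v}dv\le0.023,\\
\big(2(1+0.82v^2)\varepsilon_0+\tfrac1{16}(1+0.82v^2)^2\beta^2\big)v^2e^{1-v}\le0.014.
\end{gathered}
\end{equation}

Let $U$ be the radial solution of Appendix \ref{App} with the same $\mu$ and with $U(\infty)=\max u$. We use the notation $\rho,p,N,\dots$ introduced there.

\begin{Step}\label{St4}
For $t\ge0.95$,
\begin{equation}\label{Cmp}
|\av\nu-U\rho|\le1.3\,\varepsilon U\rho,\qquad V_1:=\av V+\tfrac12V_0^2\beta^2\le(1+2.2\varepsilon)(1+2U^2)\rho.
\end{equation}
There is $t_1\in(0.95,1.01)$ with $U(t_1)=p(t_1)=:s\le0.639$. With $\rho_1=\rho(t_1)$ and $\tau=t-t_1\ge0$,
\begin{gather}
\rho_1\le0.073,\quad U\le s(1+\tau),\quad\rho\le\min(0.13,\rho_1e^{0.42\tau}),\quad1+2U^2\le2+3\tau,\label{Gro}\\
|w(t_1)-s|+|w'(t_1)-s|\le0.008\,s\rho_1.\label{Mis}
\end{gather}
\end{Step}

\begin{proof}
We have $(w-U)(t)=\int_t^\infty(t'-t)\big(\av\nu-\mu e^{-t'}f(U)\big)dt'$. We claim that, for $t\ge0.95$,
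\begin{equation}\label{Vol}
|w-U|\le0.28\,\varepsilon w/(1+2w^2).
\end{equation}
If a Picard iterate satisfies \eqref{Vol}, the integrand is at most $1.29(t'-t)\varepsilon V_0w/(1+2w^2)$ in absolute value. The function $w/(t(1+2w^2))$ decreases, and
$$1.29\cdot0.725\int_0^\infty\tau\Big(1+\frac\tau{0.95}\Big)e^{-2.5\tau}d\tau<0.28.$$
So the next iterate satisfies \eqref{Vol} too, which proves the claim. Now \eqref{Cmp} follows from \eqref{Avg}, \eqref{V0}, \eqref{N1} and $(\log f')'\le\frac98(\log f)'$.

On $[0.95,1.01]$ we get $|U-w|\le0.002w$ and $|p-w'|\le0.001w$. Since $w/w'\ge t$, \eqref{wlow} provides $t_1$. Lemma \ref{A1} gives $s\le0.639$. Concavity and \eqref{Vol} give $U^2\le\min(s^2(1+\tau)^2,\,t+0.003)$, and \eqref{Gro} follows. The left side of \eqref{Mis} is at most $1.3s\rho_1\int\varpi$.
\end{proof}

Let $\varphi$ be as in Proposition \ref{P2}, so that $Q(\varphi)=0$. Write $\bar\varphi=\av\varphi$, $\tilde\varphi=\varphi-\bar\varphi$ and
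$$B=s^2\rho_1,\qquad\xi=\frac{\bar\varphi(t_1)}s,\qquad n=-\frac1{s^2}\int_{t_1}^\infty U\rho\,\bar\varphi\,dt.$$

\begin{Step}\label{St5}
There is $S\ge0$ such that
\begin{gather}
\frac1{s^2}\int_{t_1}^\infty\big(\bar\varphi'^2-(1+2U^2)\rho\bar\varphi^2\big)\ge S-\xi^2-4\xi n-6n^2+\rho_1\xi^2+1.14\rho_1(\xi+2n)^2,\label{In}\\
|\bar\varphi|\le U\chi(\tau)\big(|\xi|+4|n|+\sqrt{\tau S}\big)\quad\text{for }\tau\ge0.\label{phi}
\end{gather}
\end{Step}

\begin{proof}
By \eqref{Cmp} and \eqref{Vol}, $N(t_1)\le\int_{t_1}^\infty w\av\nu+0.01B$. Also $\int_0^{t_1}w\av\nu\ge0.1B$ and $\int_0^\infty w\av\nu=\mathcal E(w)\le1$. So $N(t_1)\le1$ and Lemma \ref{A2} applies.

We first improve its function $\mathcal G$. For $0\le\tau\le1/2$ we have $e^{-\tau}\le\rho/\rho_1\le1.02$, hence $p\ge0.95s$ and $U/p\le1.6$. Therefore
$$M_0:=N(t_1)-N(t_1+\tfrac12)\in[0.58B,\,0.81B],\qquad\theta=Mm/\rho\le0.27.$$
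Moreover $L\le0.3$, by Lemma \ref{A1} if $x\ge1$, and because $L=(U/p)^2\rho x$ if $x\le1$. So $(1-\theta)(1-2L)\ge0.29$ on this interval. Put $H=\frac14(N-N(t_1+\frac12))^+$. On the same interval $\mathcal G\le3.2M$, $M+4H\le M_0$ and $U^4\rho\ge B^2/\rho_1$, whence
$$\frac{2\mathcal GH+H^2}{U^4\rho}\le0.31\rho_1<0.04.$$
Thus $\mathcal G_1=\mathcal G+H\ge0$ satisfies $\dot{\mathcal G}_1+\mathcal G_1^2/U^2\le2(1-\kappa)U^2\rho$, and $\mathcal G_1(t_1)\ge0.14B$.

Let $Z$ be associated with $\bar\varphi$ by \eqref{Z}, so that $Z(t_1)=-(\xi+2n)$. Integrating \eqref{Id} and completing the square gives \eqref{In}, with
$$s^2S=\int_{t_1}^\infty U^2(Z'+\mathcal G_1Z/U^2)^2dt.$$
Since $\mathcal G_1\ge0$, we have $|Z|\le|Z(t_1)|+\sqrt{\tau S}$. Integrating $(\bar\varphi/p)'=-(UpZ)'/p^2$ gives
$$\bar\varphi=-2np-UZ+2p\int_{t_1}^tUZ\,(1/p)'.$$
As $3-2p/s\le\chi$ by \eqref{Gro}, this proves \eqref{phi}.
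\end{proof}

\begin{proof}[End of the proof of Proposition \ref{P2}]
The Fourier modes of $\tilde\varphi$ have order at least $4$. Using also the one-dimensional inequality $4\int\psi^2/t\le\int(\psi'^2+4\psi^2)$, we see that both $\int\|\tilde\varphi\|^2$ and $\int\|\tilde\varphi\|^2/t$ are at most $\mathcal E(\tilde\varphi)/4$. By \eqref{Avg} and \eqref{V0}, $V\le0.92+0.07/t$, so $Q(\tilde\varphi)\ge\frac34\mathcal E(\tilde\varphi)$. Since $|\av{V\tilde\varphi}|\le V_0\beta\|\tilde\varphi\|$, we obtain
\begin{equation}\label{Spl}
Q(\varphi)\ge\int_0^\infty(\bar\varphi'^2-V_1\bar\varphi^2)dt+\tfrac14\mathcal E(\tilde\varphi).
\end{equation}

\noindent\textbullet\ (1) \emph{The outer region.} On $(0,t_1)$ we use the variable $v=w/w(t_1)$ and write $\bar\varphi=sv\zeta$, so that $\zeta=\xi$ at $v=1$. Then
\begin{equation}\label{Out}
\frac1{s^2}\int_0^{t_1}(\bar\varphi'^2-V_1\bar\varphi^2)=v'(t_1)\xi^2+\int_0^{t_1}v^2\zeta'^2dt-\int_0^{t_1}\Big(V_1-\frac{\av\nu}w\Big)v^2\zeta^2dt.
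\end{equation}
By \eqref{Mis}, $v'\ge1-0.009\rho_1$. By \eqref{wlow} and concavity, $0.92v\le t\le1.01v$. Hence $\rho_w\,dt\le1.002\rho_1e^{1-v-s^2(1-v^2)}dv$. From \eqref{Avg} and \eqref{N3} we get
\begin{equation}\label{Meas}
\begin{gathered}
d\mathfrak m:=\frac{v\av\nu}{s\rho_1}dt\le\big(1.003\,v^2e^{1-v-s^2(1-v^2)}+0.023\big)dv,\\
\frac1{\rho_1}\Big(V_1-\frac{\av\nu}w\Big)v^2dt\le2s\,w(t_1)v^2d\mathfrak m+0.015\,dv.
\end{gathered}
\end{equation}
Define $R_1,R_2,R_3,R\ge0$ by
$$\rho_1R_1^2=\int_0^1v^2\zeta_v^2dv,\qquad\rho_1R_2^2=S,\qquad4BR_3^2=\mathcal E(\tilde\varphi),\qquad R^2=\sum R_i^2.$$
Since $\sqrt{\rho_1}\le0.271$, the Cauchy-Schwarz and Hardy inequalities give
\begin{equation}\label{zeta}
|\zeta-\xi|\le0.271R_1\sqrt{1/v-1},\qquad\|\zeta-\xi\|_{L^2(dv)}\le0.542R_1.
\end{equation}

\noindent\textbullet\ (2) \emph{The constraint.} The condition $\varphi\in T_u$ reads
$$\frac n{\rho_1}=\int\zeta\,d\mathfrak m+\frac1B\int_{t_1}^\infty(\av\nu-U\rho)\bar\varphi+\frac1B\int_0^\infty\av{\nu\tilde\varphi}.$$
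By \eqref{N1}--\eqref{N3}, $\int_0^\infty t(w\rho_w\beta)^2\le0.0053B$, so the last term is at most $0.073R_3$ in absolute value. By \eqref{N2}, \eqref{Cmp} and \eqref{phi}, the middle one is at most $0.0078(|\xi|+4|n|+0.271R_2)$. Put
$$a_j=1.003\int_0^1v^je^{1-v-s^2(1-v^2)}dv,\qquad\text{so that }a_2\le0.438.$$
By \eqref{Meas} and \eqref{zeta}, the first term is at most $(a_2+0.023)|\xi|+0.0895R_1$. Altogether,
\begin{equation}\label{n}
\hat n:=|n|/\rho_1\le(a_2+0.032)|\xi|+0.116R,\qquad|\xi|+4|n|\le1.138|\xi|+0.034R.
\end{equation}

\noindent\textbullet\ (3) \emph{Conclusion.} Combining \eqref{Cmp}, \eqref{In}, \eqref{Spl}, \eqref{Out} and \eqref{Meas}, we find
$$Q(\varphi)/B\ge0.999R^2-0.009\xi^2+T_1-T_2-T_3-T_4.$$
The four terms are as follows, and we bound them using \eqref{N2}, \eqref{Gro}, \eqref{phi}, \eqref{zeta} and \eqref{n}:
\begin{align*}
T_1&=\xi^2+1.14(\xi+2n)^2-(4\xi n+6n^2)/\rho_1\\
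&\ge2.14\xi^2-4|\xi|\hat n+\rho_1\hat n(4.56|\xi|-6\hat n)\\
&\ge(2.012-4a_2)\xi^2-0.464|\xi|R-0.007R^2,\\
T_2&=2s\,w(t_1)\int v^2\zeta^2d\mathfrak m\le(2.002s^2a_4+0.007)\xi^2+0.052|\xi|R+0.005R^2,\\
T_3&=0.015\int_0^1\zeta^2dv\le0.015\xi^2+0.017|\xi|R+0.005R^2,\\
T_4&=\frac{2.2}B\int_{t_1}^\infty\varepsilon(1+2U^2)\rho\,\bar\varphi^2\le0.114\xi^2+0.074|\xi|R+0.012R^2.
\end{align*}
An integration by parts gives
$$\int_0^1(4+2s^2v^2)v^2e^{1-v-s^2(1-v^2)}dv=1+\int_0^1(v^2+v^3)e^{1-v-s^2(1-v^2)}dv.$$
The right side is largest at $s=0$, where it equals $4(2e-5)$. So $4a_2+2.002s^2a_4\le1.754$, and
$$0=Q(\varphi)/B\ge0.11\,\xi^2-0.61|\xi|R+0.97R^2.$$
This quadratic form is positive definite, so $\xi=R=0$. Then $\varphi=0$ by \eqref{phi}, \eqref{zeta} and \eqref{n}.
\end{proof}

\appendix
\section{Radial analysis}\label{App}
Let $\mu,\gamma>0$ and let $U$ solve
$$-U''=U\rho,\qquad\rho=\mu e^{U^2-t},\qquad U(\infty)=\gamma.$$
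We work on the half-line where $U>0$, and a dot denotes $-d/dt$. Put
$$p=U'=\int_t^\infty U\rho,\qquad m=\int_t^\infty\rho=p^2+\rho,\qquad N=\int_t^\infty U^2\rho,$$
and introduce the positive quantities
$$Y=\frac{p^2}m,\qquad x=\frac p{Um}-1,\qquad\kappa=\frac{U^2x}Y,\qquad L=\kappa(1-Y).$$
The variable $Y$ corresponds to the one in the dual functional of \cite{LS}. We have $Y<1$, and $Y\le N$ by Cauchy-Schwarz. As $t\to\infty$, $(Y,x,\kappa)\to(0,0,\frac12)$. Direct differentiation gives
\begin{equation}\label{Sys}
\begin{gathered}
\dot Y=Y(1-Y)\frac{1-x}{1+x},\qquad\dot x=\frac{x(1-L)}\kappa,\qquad\dot\kappa=\frac{1-x-2L}{1+x},\\
\dot N=\frac{Y(1-Y)}{(1+x)^2}=\frac{YLm}x,\qquad(1+x)\dot L=(1-x)(1-Y-LY)-2L(1-Y).
\end{gathered}
\end{equation}

\begin{lem}\label{A1}
We have $p\le0.639$, $L<1/2$ and $L/(1-L)\le\sqrt{1-Y}$. Moreover $L(3+2x)\le3/2$ if $x\le1$, and $L\le0.3$ if $x\ge1$.
\end{lem}

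\begin{proof}
First, $p^2=m-\rho\le\int_t^\infty(1-e^{-U^2})\rho\le0.639p$.

The function $K(Y)=\sum_{j\ge0}Y^j/(j+2)$ satisfies $Y(1-Y)K'=1-2(1-Y)K$. By \eqref{Sys},
$$(\kappa-K(Y))\dot{}=\frac{2(1-Y)}{1+x}\big((1-x)K-\kappa\big).$$
This is negative wherever $\kappa\ge K$, so $\kappa\le K(Y)$. The next two bounds then follow from $-\log(1-Y)\le Y/\sqrt{1-Y}$. In particular $\dot x>0$.

Let $\Lambda=L(3+2x)$, which tends to $3/2$ as $t\to\infty$. If $x\le1$ and $\Lambda\ge3/2$, then
$$\frac{1+x}{1-Y}\,\dot\Lambda\le3+x-2\Lambda\Big(1+\frac{x(1+x)}{3+2x}\Big)\le-\frac{x^2}{3+2x}.$$
So $\Lambda\le3/2$ while $x\le1$. Finally, suppose $L=0.3$ and $x\ge1$. Then $L\le(1-Y)K(Y)$ forces $Y\le3/4$, and $\dot L<0$ by \eqref{Sys}.
\end{proof}

The energy threshold $4\pi$ enters through the next lemma.

\begin{lem}\label{A2}
Assume that $U>0$ on $(t_1,\infty)$ and $N(t_1)\le1$. Set
$$M=\min\Big(N(t_1)-N,\,\frac mx\Big),\qquad\theta=\frac M{1-Y}\in[0,1],\qquad\mathcal G=M(2Y\kappa-1+\theta)^+.$$
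Then $\mathcal G(\infty)=0$ and, a.e.\ on $(t_1,\infty)$,
$$\dot{\mathcal G}+\mathcal G^2/U^2\le\big(2(1-\kappa)-(1-\theta)(1-2L)\big)U^2\rho.$$
\end{lem}

\begin{proof}
Where $\mathcal G=0$ we have $\kappa=Y\kappa+L\le\frac12+L$, which suffices. By \eqref{Sys} and Lemma \ref{A1}, $(m/x)\dot{}=-m(1-2L)/(x\kappa)\le-\dot N$, so $\dot M\le-\dot N$. Where $\mathcal G>0$, it increases with $M$ and is at most $2MY\kappa$. There \eqref{Sys} gives
$$\frac{\dot{\mathcal G}+\mathcal G^2/U^2}{2\dot N}+\kappa-1\le\mathcal R(\theta)+\frac{(1-\theta)^2-\theta^2x^2}2,$$
where $\mathcal R(\theta)=L-1+\theta(1-x^2)+\theta L(1+x)^2(2\theta x-1)$.

Suppose $x\le1$. The function $\mathcal R$ is convex, with $\mathcal R(0)=L-1$ and $\mathcal R(1)=x^2(L(3+2x)-1)\le x^2/2$. So the right side is at most
$$(1-\theta)(L-\tfrac12)-\tfrac12\theta(1-\theta)(1-x^2).$$

Suppose $x\ge1$. Since $\theta L(1+x)^2=Mx/m\le1$, the right side is at most
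$$L-\tfrac12-\theta x^2+(2\theta x-1)^+\le L-\tfrac12.\qedhere$$
\end{proof}

For a radial function $\varphi$, smooth at the origin, define $Z$ by
\begin{equation}\label{Z}
UpZ=2\int_t^\infty U\rho\varphi-p\varphi,\qquad\text{so that}\quad(UpZ)'=-p^2(\varphi/p)'.
\end{equation}
Using $-p''=(1+2U^2)\rho p+p'$, one checks that
\begin{equation}\label{Id}
\begin{gathered}
\varphi'^2-(1+2U^2)\rho\varphi^2=U^2Z'^2+2(1-\kappa)U^2\rho Z^2+F',\\
F=\tfrac12(UZ+\varphi)^2+UpZ^2-\frac{U\rho}p(\varphi^2+U^2Z^2).
\end{gathered}
\end{equation}
As $t\to\infty$, we have $UZ-\varphi\to0$ and $U\rho/p\to1$, so $F\to0$.

The proof of Theorem \ref{T2} requires uniqueness on the disk among critical points, and not only among extremals. For $n\ge3$, Guo \cite{Gu} obtained the analogous statement by a different argument.

\begin{cor}\label{Disk}
On $\mathbb D$, \eqref{EL} has only one positive solution $(\lambda,u)$ with $\|\nabla u\|_2^2=4\pi$.
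\end{cor}

\begin{proof}
Positive solutions are radial and form a smooth family $u_\gamma$, where $\gamma=u_\gamma(0)$. Put $a(\gamma)=\|\nabla u_\gamma\|_2^2/(4\pi)$, which is $N$ at $t=0$.

Suppose $a(\gamma)\le1$ and $a'(\gamma)=0$. Then $\varphi=\partial_\gamma u_\gamma$ lies in $T_{u_\gamma}$ and $Q(\varphi)=0$. The function $Z$ is bounded and $F(0)=0$. By \eqref{Id} and Lemma \ref{A2} with $t_1=0$,
$$0=Q(\varphi)\ge\int_0^\infty(1-\theta)(1-2L)U^2\rho Z^2dt.$$
Here $\theta<1$, because $Y<N$. So $Z=0$ and $\varphi=0$, although $\varphi=1$ at the origin.

Thus $a'\ne0$ wherever $a\le1$. Since $a(0^+)=0$, and $a(\gamma)\to1$ as $\gamma\to\infty$ by \cite{MalMar}, the value $1$ is taken at most once. It is taken by the extremal.
\end{proof}

\end{document}
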